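\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}

\begin{document}

\title{A short proof of temperedness for measures on polynomial level sets over local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Taylor, Varadarajan, Virtanen and Weisbart \cite{TVVW} proved that the canonical measures on the fibers of a polynomial map over a local field grow at most polynomially, uniformly near any stably non-critical value. We give a short self-contained proof, valid over the reals and over non-archimedean fields of every characteristic. An induction on the number of variables, with Hensel's lemma in one variable, bounds the gradient from below. A linear independence argument bounds the number of sheets of a coordinate projection. These two steps replace the theorems of Greenberg and H\"ormander, the Brauer group, Krasner's lemma and the refined B\'ezout theorem. The proof also shows that the measure on a single smooth fiber is tempered without any stability hypothesis.
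\end{abstract}

\tableofcontents

\section{Introduction}

Let $k$ be a local field,\footnote{As in \cite{TVVW}, this means $\mathbb{R}$ or a non-archimedean local field of any characteristic, with its normalized absolute value. We use the maximum norm on each $k^n$. Other choices of norms and Haar measures change only the constants.} let $V=k^m$, and let $\bff=(f_1,\dots,f_r)\colon V\to k^r$ be a polynomial map with $df_1\wedge\dots\wedge df_r\not\equiv0$. Dividing the volume form of $V$ by that of $k^r$ gives a canonical measure $\mu_\bc$, often written $\delta(\bff-\bc)$, on the smooth part of each level set $L_\bc=\bff^{-1}(\bc)$. When $L_\bc$ is smooth, $\mu_\bc$ is finite on compact subsets of $V$, and the problem is to control its growth at infinity.

\begin{defn}[tempered measure]
We call a Borel measure $\mu$ on $V$ \textbf{tempered} when $(1+\norm{x}^2)^{-\alpha}$ is $\mu$-integrable for some integer $\alpha$.
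\end{defn}

Write $B_R=\{x\in V:\norm{x}\le R\}$. Summing over dyadic shells shows that $\mu$ is tempered as soon as there are constants $A,b$ with
\[
\mu(B_R)\le AR^b\qquad(R\ge1).\tag{G}\label{G}
\]

Igusa and Raghavan \cite{IR} established \eqref{G} for the smooth level sets of one real polynomial, using H\"ormander's inequalities \cite{Hor}. Virtanen and Weisbart \cite{VW} treated non-degenerate quadratic forms, with a view to $p$-adic spacetimes. The general case is due to Taylor, Varadarajan, Virtanen and Weisbart \cite{TVVW}. They derive a local {\L}ojasiewicz inequality from Greenberg's approximation theorem \cite{Gre}, and move it to infinity by inversion in a central division algebra. They then count the sheets of a projection by means of Krasner's lemma and the refined B\'ezout theorem. The purpose of this paper is to prove their theorem without any of these tools.

To state it, call $x\in V$ a \emph{critical point} if $df_1\wedge\dots\wedge df_r$ vanishes at $x$, and let $CV(\bff)\subset k^r$ be the image of the set of critical points. Only $k$-rational points are considered here. A point of $k^r$ is a \emph{non-critical value} if it lies outside $CV(\bff)$, and is \emph{stably non-critical} if it lies outside the closure of $CV(\bff)$ in the $k$-topology. If $L_\bc$ is empty we put $\mu_\bc=0$.

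\begin{thm}\label{main}
Let $k$ and $\bff$ be as above.
\begin{enumerate}
\item[a)] If $\bc$ is stably non-critical, there are an open neighborhood $U$ of $\bc$ and constants $A>0$, $\gamma\ge0$ such that
\[
\mu_\bd(B_R)\le AR^{m-r+\gamma}\qquad(R\ge1,\ \bd\in U).
\]
In particular $\mu_\bc$ is tempered.
\item[b)] If $\bc$ is only assumed non-critical, such an estimate still holds for $\bd=\bc$, and $\mu_\bc$ is tempered.
\item[c)] In characteristic $0$, the stably non-critical values form a dense open subset of $k^r$ whose complement has measure $0$. They include a dense subset of $\bff(V)$. If also $r=1$, then $CV(\bff)$ is finite and every non-critical value is stably non-critical.
\end{enumerate}
\end{thm}

\begin{rem}
Parts a) and c) make up the main theorem of \cite{TVVW}. (The finite ``critical set'' in their statement is the set of critical values.) Part b) is not proved there, and costs us one extra sentence. In \S\ref{sec:ex} we show that b) covers new cases. We also show that $\gamma$ cannot always be taken to be $0$, which answers a question in \S2.1 of the arXiv version of \cite{TVVW}.
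\end{rem}

\section{Canonical measures and critical values of polynomial maps}

\subsection{The canonical measure in local coordinates}

For a subset $J\subset\{1,\dots,m\}$ with $r$ elements, put
\[
\partial_J=\det\bigl(\partial f_i/\partial x_j\bigr)_{1\le i\le r,\ j\in J},
\qquad
\norm{\nabla_r(x)}=\max_J\abs{\partial_J(x)}.
\]
The critical points are the common zeros of the $\partial_J$. Let $\pi_J\colon k^m\to k^{m-r}$ delete the coordinates indexed by $J$, and let $\lambda$ be Haar measure on $k^{m-r}$.

For non-critical $\bc$, the open subsets $L_{\bc,J}=\{x\in L_\bc:\partial_J(x)\ne0\}$ cover $L_\bc$. By the implicit function theorem, each point of $L_{\bc,J}$ has an open neighborhood $W\subset L_{\bc,J}$ that $\pi_J$ maps isomorphically onto an open subset of $k^{m-r}$. We call such a $W$ a \emph{$J$-chart}. The canonical measure is defined by
\begin{equation}\label{measure}
\mu_\bc(E)=\int_{\pi_J(E)}\frac{d\lambda(y)}{\abs{\partial_J\bigl((\pi_J|_W)^{-1}(y)\bigr)}}
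\qquad(E\subset W\text{ Borel}).
\end{equation}

As in \cite{IR} and \cite{TVVW}, this formula reduces the theorem to two estimates: a lower bound for $\norm{\nabla_r}$, and an upper bound for the number of points in a fiber of $\pi_J$ on $L_{\bc,J}$. We keep this plan and change the proofs of both.

For the first estimate we show that a sequence of points at which $\norm{\nabla_r}$ decays faster than every power can be moved slightly so as to consist of critical points. The idea of lifting approximate solutions in an ultrapower is due to Becker, Denef, Lipshitz and van den Dries \cite{BDLD}, and was developed further by Moret-Bailly \cite{MB}. For non-archimedean $k$, Theorem \ref{lift} below is a form of their lifting theorem, and we claim no novelty for its statement. They prove that a residue field extension is separable and then use a separating transcendence basis. We merge these steps into one short induction, by adapting the least-degree argument from the classical proof of Mac Lane's theorem \cite{Mac}. The same induction works over $\mathbb{R}$, where the moderate and negligible numbers we use are those of Robinson \cite{Rob}.

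For the second estimate any uniform bound will do. We obtain one from the classical Bezoutian determinant (see \cite{EM}) and a dimension count of a kind familiar in combinatorics (see, for example, \cite{Koo}). The sharp B\'ezout bound also has elementary, but longer, proofs \cite{Woo,BSVX}.

None of the results just mentioned is assumed. Sections \ref{sec:lift}--\ref{sec:proof} use only \eqref{measure}, the existence of ultrafilters, the contraction principle, and the fact that a local field of positive characteristic is a Laurent series field $\mathbb{F}_q((t))$ \cite[Ch.~I, \S4]{Weil}.

\subsection{Critical values in characteristic $0$}

Part c) of the theorem rests on the algebraic form of Sard's theorem. We include the standard proof. Write $k[X]=k[X_1,\dots,X_m]$.

\begin{prop}\label{sard}
If $k$ has characteristic $0$, some non-zero polynomial $H$ on $k^r$ vanishes on $CV(\bff)$.
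\end{prop}

\begin{proof}
Let $\fp$ be one of the finitely many minimal primes over the ideal generated by the $\partial_J$. Let $K$ be the fraction field of $k[X]/\fp$, and $\xi\in K^m$ the image of $X$. Suppose that $f_1(\xi),\dots,f_r(\xi)$ are algebraically independent over $k$. Complete them to a transcendence basis of $K$. In characteristic $0$ the partial derivatives with respect to this basis extend to $K$, so there are $k$-derivations $D_l$ of $K$ with
\[
\delta_{il}=D_l\bigl(f_i(\xi)\bigr)=\sum_j\frac{\partial f_i}{\partial x_j}(\xi)\,D_l\xi_j\qquad(1\le i,l\le r).
\]
The Jacobian matrix at $\xi$ then has rank $r$, although all $\partial_J(\xi)$ vanish. This contradiction gives a polynomial $H_\fp\ne0$ with $H_\fp(f_1,\dots,f_r)\in\fp$. Every critical point is a zero of some $\fp$, so $H=\prod_\fp H_\fp$ has the required property.
\end{proof}

\section{Construction of exact zeros from approximate zeros}\label{sec:lift}

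\subsection{Moderate and negligible numbers}

Fix a non-principal ultrafilter on the positive integers, and say that a property holds for \emph{almost all} $n$ if it holds on a member of the ultrafilter. Sequences $a=(a^{(n)})$ in $k$, identified when they agree for almost all $n$, form a field ${}^*k$ containing $k$.

Fix also real numbers $R_n\ge2$. The \emph{moderate} and the \emph{negligible} elements of ${}^*k$ are, respectively,
\begin{align*}
\cO&=\{a:\text{for some }N,\ |a^{(n)}|\le R_n^{N}\text{ for almost all }n\},\\
\fm&=\{a:\text{for every }N,\ |a^{(n)}|\le R_n^{-N}\text{ for almost all }n\}.
\end{align*}
Since $R_n\ge2$, the set $\cO$ is a ring containing $k$, and $\fm$ is a proper ideal of $\cO$. For the same reason, if $a\in\fm$ and $\delta>0$, then $|a^{(n)}|<\delta$ for almost all $n$.

If $a\in\cO\setminus\fm$, there is an $N$ with $|a^{(n)}|>R_n^{-N}$ for almost all $n$, so $a$ is a unit of $\cO$. Thus $\cO$ is a local ring with maximal ideal $\fm$. We write $\equiv$ for congruence modulo $\fm$, taken coordinatewise for vectors.

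\begin{lem}[Hensel's lemma]\label{hensel}
Let $P\in\cO[T]$ and $a\in\cO$ satisfy $P(a)\equiv0$ and $P'(a)\not\equiv0$. Then $P$ has a root $b\in\cO$ with $b\equiv a$.
\end{lem}

\begin{proof}
Write $P(a+T)=\sum_jp_jT^j$. Then $p_1$ is a unit and $\eta=-p_0/p_1\in\fm$. We have
\[
P(a+\eta S)=p_1\eta\Bigl(S-1+\sum_{j\ge2}\varepsilon_jS^j\Bigr),
\qquad\varepsilon_j=p_j\eta^{j-1}/p_1\in\fm.
\]
For almost all $n$ the finite sum $\sum_jj2^j|\varepsilon_j^{(n)}|$ is at most $1$. For these $n$ the map $s\mapsto1-\sum_j\varepsilon_j^{(n)}s^j$ is a contraction of $\{s\in k:\abs{s}\le2\}$ into itself. The fixed points define an element $s\in\cO$, and we take $b=a+\eta s$.
\end{proof}

\subsection{The lifting theorem}

The next lemma supplies a simple root to which Hensel's lemma can be applied. It is the only step in the proof of a) and b) that depends on the characteristic.

\begin{lem}\label{least}
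Let $x\in\cO^m$, and let $h$ have least total degree among the non-zero polynomials in $k[X]$ with $h(x)\equiv0$. Then $(\partial h/\partial X_i)(x)\not\equiv0$ for some $i$.
\end{lem}

\begin{proof}
By minimality it suffices to show that some $\partial h/\partial X_i$ is a non-zero polynomial. As $k\cap\fm=0$, the polynomial $h$ is not constant. This settles characteristic $0$.

Let $k=\mathbb{F}_q((t))$ have characteristic $p$, and suppose that all partial derivatives of $h$ are zero. Then every exponent in $h$ is divisible by $p$. Each coefficient has the form $\sum_{j=0}^{p-1}t^ja_j^p$ with $a_j\in k$, so
\[
h=\sum_{j=0}^{p-1}t^jh_j^p,\qquad h_j\in k[X],\quad\deg h_j<\deg h.
\]
At any $u\in k^m$ the non-zero terms of this sum have distinct valuations modulo $p$. Hence $\abs{h(u)}=\max_j\abs{t}^j\abs{h_j(u)}^p$. Taking $u=x^{(n)}$ gives $h_j(x)\equiv0$ for every $j$. Some $h_j$ is non-zero, and this contradicts minimality.
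\end{proof}

\begin{thm}\label{lift}
For every $x\in\cO^m$ there is a $y\in\cO^m$ with $y\equiv x$ such that the subfield $k(y)$ of ${}^*k$ is contained in $\cO$. For this $y$ and every $g\in k[X]$,
\[
g(x)\equiv0\quad\Longrightarrow\quad g(y)=0.
\]
\end{thm}

\begin{proof}
The second assertion follows from the first, because $g(y)\equiv g(x)$ and a field contained in $\cO$ meets $\fm$ only in $0$.

We prove the first by induction on $m$, the case $m=0$ being trivial. If $h(x)\not\equiv0$ for every non-zero $h\in k[X]$, then all these values are units of $\cO$, and we take $y=x$.

Otherwise choose $h$ as in Lemma \ref{least}, and number the variables so that $(\partial h/\partial X_m)(x)\not\equiv0$. By induction there is a $y'\equiv(x_1,\dots,x_{m-1})$ with $F=k(y')\subset\cO$. The polynomial $P(T)=h(y',T)\in F[T]$ satisfies
\[
P(x_m)\equiv h(x)\equiv0,\qquad P'(x_m)\equiv\frac{\partial h}{\partial X_m}(x)\not\equiv0.
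\]
So $P\ne0$, and by Lemma \ref{hensel} it has a root $y_m\equiv x_m$ in $\cO$. This root is algebraic over $F$. Therefore $k(y',y_m)=F[y_m]\subset\cO$, and we take $y=(y',y_m)$.
\end{proof}

\section{Lower bounds for $\norm{\nabla_r}$ on non-critical level sets}

\begin{prop}\label{grad}
Let $\omega\subset k^r$ be either
\begin{enumerate}
\item[(i)] a set whose points are at distance at least $\delta>0$ from every critical value, or
\item[(ii)] a set $\{\bc\}$ consisting of one non-critical value.
\end{enumerate}
Then there is a $\gamma\ge0$ such that
\[
\norm{\nabla_r(x)}\ge R^{-\gamma}\qquad(R\ge2,\ x\in B_R,\ \bff(x)\in\omega).
\]
\end{prop}

\begin{proof}
If not, then for each $n$ there are $R_n\ge2$ and $x^{(n)}\in B_{R_n}$ with $\bff(x^{(n)})\in\omega$ and $\norm{\nabla_r(x^{(n)})}<R_n^{-n}$. Form $\cO$ and $\fm$ with these $R_n$. Then $x=(x^{(n)})$ lies in $\cO^m$, and $\partial_J(x)\equiv0$ for all $J$. The point $y$ given by Theorem \ref{lift} satisfies $\partial_J(y)=0$ for all $J$. Hence $\bff(y^{(n)})$ is a critical value for almost all $n$.

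In case (i), $\bff(y)\equiv\bff(x)$ gives $\norm{\bff(y^{(n)})-\bff(x^{(n)})}<\delta$ for almost all $n$, a contradiction. In case (ii), the polynomials $f_i-c_i$ vanish at $x$ and hence at $y$, so $\bc$ is a critical value, again a contradiction.
\end{proof}

\section{Proof of temperedness}\label{sec:proof}

\subsection{Counting the points in a fiber of $\pi_J$}

Let $e\ge1$ be the largest of the degrees of the $f_i$, and put $D=\binom{re}{r}$.

\begin{prop}\label{count}
For every $J$ and every non-critical $\bd$, each fiber of $\pi_J\colon L_{\bd,J}\to k^{m-r}$ has at most $D$ points.
\end{prop}

\begin{proof}
Fix the coordinates not indexed by $J$. The $f_i-d_i$ become polynomials $P_1,\dots,P_r$ of degree at most $e$ in $r$ variables $T_1,\dots,T_r$. The fiber becomes the set $Z\subset k^r$ of their common zeros at which $\det(\partial P_i/\partial T_j)\ne0$.

For $u\in Z$, expand about $u$ to write
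\[
P_i(T)=\sum_{j=1}^rq_{ij}(T)\,(T_j-u_j),\qquad\deg q_{ij}\le e-1,
\]
and put $\Delta_u=\det(q_{ij})$. Since $q_{ij}(u)=(\partial P_i/\partial T_j)(u)$, we have $\Delta_u(u)\ne0$. If $v\in Z$ and $v\ne u$, the matrix $(q_{ij}(v))$ annihilates the non-zero vector $v-u$, so $\Delta_u(v)=0$.

The polynomials $\Delta_u$, $u\in Z$, are therefore linearly independent. They lie in the space of polynomials of degree at most $r(e-1)$ in $r$ variables, which has dimension $D$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

For a), choose $\delta>0$ such that no critical value is within $2\delta$ of $\bc$, and let $\omega=U$ be the open ball of radius $\delta$ about $\bc$. For b), let $\omega=\{\bc\}$. In both cases take $\gamma$ from Proposition \ref{grad}.

Let $\bd\in\omega$ and $R\ge2$. Then $L_\bd\cap B_R$ is the union of the compact sets
\[
E_J=\{x\in L_\bd\cap B_R:\abs{\partial_J(x)}\ge R^{-\gamma}\}.
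\]
Partition $E_J$ into finitely many Borel sets $E_{J,i}$, each contained in a $J$-chart. Their images under $\pi_J$ lie in the ball of radius $R$ in $k^{m-r}$. This ball has measure at most $CR^{m-r}$, with $C$ independent of $R$. By Proposition \ref{count}, no point belongs to more than $D$ of the images. So \eqref{measure} gives
\[
\mu_\bd(E_J)\le R^\gamma\sum_i\lambda\bigl(\pi_J(E_{J,i})\bigr)\le CD\,R^{m-r+\gamma}.
\]
Now sum over $J$, and use $B_R\subset B_2$ when $1\le R<2$. This proves a) and b), with $A=2^{m-r+\gamma}\binom{m}{r}CD$.

For c), take $H$ from Proposition \ref{sard}. Its zero set is closed, and has measure $0$ by Fubini's theorem and induction on $r$. Every point outside it is stably non-critical. So the stably non-critical values, which form an open set by definition, have a null complement and are dense in $k^r$. The non-critical points are dense in $V$ and $\bff$ is open on them, so their image is open in $k^r$ and dense in $\bff(V)$. Hence stably non-critical values are also dense in $\bff(V)$. Finally, if $r=1$, then $H$ has finitely many roots, so $CV(\bff)$ is finite and therefore closed.\qed

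\begin{rem}
As in \cite{TVVW}, the exponent $\gamma$ in the theorem is the exponent of the gradient bound, and the proof gives no explicit value for it. Our $D$ can exceed the B\'ezout number used there, but this affects only $A$.
\end{rem}

\section{Examples}\label{sec:ex}

\begin{ex}[the exponent $\gamma$ can be forced to be large]
Let $\nu$ be a binary quadratic form over $k$ that vanishes only at the origin, obtained by homogenizing an irreducible quadratic polynomial. For an integer $N\ge3$ put
\[
g(x,y)=\nu(xy-1,\,y^N),\qquad f(x,y,z)=z\,g(x,y).
\]
Here $m=3$ and $r=1$. The polynomial $g=\partial f/\partial z$ has no zeros, so every value of $f$ is stably non-critical. The level set $L_0$ is the plane $z=0$, and $d\mu_0=\abs{g}^{-1}dx\,dy$.

For large $R\in\abs{k^\times}$, consider the subset of $L_0\cap B_R$ defined by
\[
R/2\le\abs{x}\le R,\qquad\abs{y-x^{-1}}\le R^{-N-1}.
\]
Its area is at least $C_1R^{-N}$. On it $\abs{xy-1}\le R^{-N}$ and $\abs{y}\le3/R$, so $\abs{g}\le C_2R^{-2N}$. The positive constants $C_1,C_2$ do not depend on $R$. Hence $\mu_0(B_R)\ge(C_1/C_2)R^N$, and any $\gamma$ in Theorem \ref{main} for this fiber satisfies $\gamma\ge N-2$.
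\end{ex}

\begin{ex}[a non-critical value that is not stable]
Let $\bff(x,y,z)=(x,\,z(xy-1))$. The critical points are given by $xy=1$ and $z=0$, so $CV(\bff)=\{(a,0):a\ne0\}$. The value $(0,0)$ is attained and is non-critical, but it is a limit of critical values. Part b) of Theorem \ref{main} applies to it, while part a) does not.
\end{ex}

\end{document}
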